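\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Ancient solutions of parabolic Hessian equations]
{Liouville property of ancient solutions of parabolic Hessian equations and the K\"ahler--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Liouville theorem for ancient solutions of real and complex parabolic Hessian equations under quadratic growth conditions. No convexity is assumed, and the bounds on the time derivative imposed in earlier work are not needed. We deduce that an ancient K\"ahler--Ricci flow on $\mathbb C^n$ with potentials of quadratic growth is stationary and flat, without any hypothesis on completeness or curvature. This solves the parabolic version of a problem of Sz\'ekelyhidi.
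\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Liouville property of the equation
\begin{equation}\label{eq:main}
u_t=\Phi\big(\sigma_k(A[u])^{1/k}\big)\quad\text{in }X\times(-\infty,0],
\end{equation}
and of the K\"ahler--Ricci flow
\begin{equation}\label{eq:KRF}
\partial_t\omega=-\operatorname{Ric}(\omega)\quad\text{on }\mathbb C^n\times(-\infty,0].
\end{equation}
In \eqref{eq:main}, either $X=\mathbb R^n$ and $A[u]=D^2u$, or $X=\mathbb C^n$ and $A[u]=(u_{i\bar j})$. We write $\sigma_k$, $1\le k\le n$, for the $k$-th elementary symmetric function of the eigenvalues. The function $\Phi\in C^\infty(0,\infty)$ satisfies
\begin{equation}\label{eq:Phi}
\Phi'>0,\qquad \Phi''\le0,\qquad \lim_{s\to0^+}\Phi'(s)=\infty,\qquad\lim_{s\to\infty}\Phi'(s)=0 .
\end{equation}
This covers the equations
\[
-u_t\,\sigma_k=1,\qquad u_t=\log\sigma_k,\qquad u_t=\sigma_k^{\alpha}\quad(0<\alpha<1/k).
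\]
For $X=\mathbb C^n$ and $k=n$, the second one is the potential form of \eqref{eq:KRF}.

We begin with the stationary case. Bao--Chen--Guan--Ji \cite{BCGJ} showed that convex entire solutions of $\sigma_k(D^2u)=1$ with a positive quadratic lower bound are quadratic polynomials. Hu--Jiao \cite{HJ} recently removed the convexity. For $\det(u_{i\bar j})=1$, Riebesehl--Schulz \cite{RS} proved that a bounded complex Hessian is constant. Sz\'ekelyhidi asked whether every solution comparable to $1+|z|^2$ is a quadratic polynomial. This was confirmed by Chu--Liu \cite{CL} and by Hu--Sheng \cite{HS}, who need only the lower bound.

In the parabolic case, Guti\'errez--Huang \cite{GH} classified the convex ancient solutions of $-u_t\det D^2u=1$ that satisfy
\begin{equation}\label{eq:speed}
0<m_1\le -u_t\le m_2 .
\end{equation}
Xiong--Bao \cite{XB} treated other parabolic Monge--Amp\`ere equations. Nakamori--Takimoto \cite{NT} treated convex solutions of parabolic Hessian equations with a quadratic lower bound. For $-u_t\sigma_k(D^2u)=1$, Bao--Qiang--Tang--Wang \cite{BQTW} replaced convexity by $k$-convexity, assuming that $u(\cdot,0)$ has two-sided quadratic growth. All these results use \eqref{eq:speed} or its analogue, which bounds $\sigma_k$ between positive constants from the start. For \eqref{eq:KRF}, the Liouville property is known when $\omega(t)$ is uniformly equivalent to the Euclidean metric, where it follows by scaling from local estimates such as those of Sherman--Weinkove \cite{SW}. Our aim is to obtain it from bounds on the potential alone.

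Let $\Gamma_k$ be the cone of real symmetric, respectively Hermitian, matrices with $\sigma_1,\dots,\sigma_k>0$. A function $u$ is called admissible if $A[u]\in\Gamma_k$ everywhere. The first result is the following.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:Phi}, and let $u$ be a smooth admissible solution of \eqref{eq:main}. Suppose that, for some constants $a>0$, $b$ and $\mu<\sup\Phi$,
\begin{equation}\label{eq:lower}
u(x,t)\ge a|x|^2+\mu t-b\quad\text{in }X\times(-\infty,0],
\end{equation}
and that for each $T>0$ there is a constant $C_T$ with
\begin{equation}\label{eq:upper}
u(x,t)\le C_T(1+|x|^2)\quad\text{in }X\times[-T,0].
\end{equation}
Then $u(x,t)=Q(x)+mt$ for a quadratic polynomial $Q$ and a constant $m$.
\end{theorem}

\begin{remark}
The dependence of $C_T$ on $T$ is arbitrary. For $u_t=\log\sigma_k$, every $\mu\in\mathbb R$ is allowed. For $-u_t\sigma_k=1$, condition \eqref{eq:lower} says that $u$ grows at least like $|x|^2+|t|$. In that case \eqref{eq:lower} and \eqref{eq:upper} follow from \eqref{eq:speed} and two-sided quadratic growth at $t=0$.
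\end{remark}

A potential of \eqref{eq:KRF} solves $u_t=\log\det(u_{i\bar j})$ only up to a time-dependent pluriharmonic function, and removing this function may destroy \eqref{eq:lower}. The second result allows any choice of potentials.

\begin{theorem}\label{thm:2}
Let $\omega(t)$, $t\le0$, be a smooth family of K\"ahler metrics on $\mathbb C^n$ solving \eqref{eq:KRF}. Suppose that one of the following holds for some constants $a,b>0$.
\begin{itemize}
\item[(i)] $\omega(t)=\sqrt{-1}\partial\bar\partial\varphi(\cdot,t)$ for a smooth function $\varphi$ with
\[
a|z|^2-b(1+|t|)\le\varphi(z,t)\le b(1+|z|^2+|t|).
\]
\item[(ii)] $n\ge2$, $\omega(0)=\sqrt{-1}\partial\bar\partial\varphi_0$ with $\varphi_0\ge a|z|^2-b$, and $\omega(t)^n\le b(\sqrt{-1}\partial\bar\partial|z|^2)^n$ for all $t\le0$.
\end{itemize}
Then $\omega(t)$ is independent of $t$ and has constant coefficients.
\end{theorem}

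\begin{remark}
The lower bound in (i) cannot be omitted, as the cigar soliton $\sqrt{-1}\,(e^t+|z|^2)^{-1}dz\wedge d\bar z$ shows. We do not know whether \eqref{eq:upper} can always be omitted, as it can in the stationary theorems of \cite{HJ,HS}.
\end{remark}

Let us describe the proof. Nothing is known about the derivatives of $u$ near infinity, so we apply the maximum principle only to finite differences of $u$. These grow at most quadratically, and Proposition \ref{prop:barrier} gives an explicit barrier that grows slightly faster. At a contact point with this barrier, the equation is uniformly parabolic. Differences in space then bound $\Delta u$ from above, and differences in time bound $\sigma_k$ from below.

Several ingredients come from the elliptic theory. The average \eqref{eq:average} is that of Hu--Sheng \cite{HS}, whose estimate also gains a small power of the radius. The quotient in our barrier is modelled on the function $|z|^2/(v+A)$ used by Chu--Liu \cite{CL}. Lemma \ref{lem:good} is a form of the $\mathcal C$-subsolution property of Sz\'ekelyhidi \cite{S} and Phong--T\^o \cite{PT}.

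The barrier is constructed in Section \ref{sec:2}. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:3} and \ref{sec:4}.

Throughout, $d$ is the real dimension of $X$, and $D^2$ and $\Delta$ are the real Hessian and Laplacian in $x$. Thus $\Delta u=\tr A[u]$ on $\mathbb R^n$ and $\Delta u=4\tr A[u]$ on $\mathbb C^n$, so admissible functions are subharmonic. We put $q=|x|^2/2$ on $\mathbb R^n$ and $q=|z|^2$ on $\mathbb C^n$, so that $A[q]=I$, and we set
\[
\rho=1+q-t,\qquad G=\sigma_k^{1/k},\qquad F=\Phi\circ G .
\]
On the convex cone $\Gamma_k$, the function $G$ is concave and homogeneous of degree one, and its gradient $G'$ is positive definite (see \cite{CNS}). Hence $F$ is concave, $F'>0$, and $F(A+B)\ge F(B)$ for $A,B\in\Gamma_k$.

\section{A barrier near infinity}\label{sec:2}

In this section we construct the barrier and deduce a maximum principle on bounded time intervals. The construction does not use the equation.

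\begin{prop}\label{prop:barrier}
Let $J\subset(-\infty,0]$ be an interval, and let $v$ be smooth in $X\times J$ with $a\rho\le v\le b\rho$, where $0<a\le b$. Then there are smooth functions $\Psi,h$ and positive constants $\varepsilon,\theta,C$, the constants depending only on $a$ and $b$, such that
\begin{gather}
C^{-1}\rho^{1+\varepsilon}\le\Psi\le C\rho^{1+\varepsilon},\qquad 0<h\le C\rho^\varepsilon,\label{eq:size}\\
D^2\Psi\le h\,D^2(v-\theta q),\qquad \Psi_t\ge h\,v_t.\label{eq:der}
\end{gather}
\end{prop}

\begin{proof}
Dividing $v$ by $a$, we may assume $a=1\le b$. Let
\[
\varepsilon=\frac1{12b^3},\qquad p=4+2\varepsilon,\qquad H(v,r)=v^{1+\varepsilon}-\frac{r^p}{4v}.
\]
We claim that the Hessian of $H$ is nonpositive where $r^2\le v\le br^2$. Its value on the vector $(v\xi,r\zeta)$ is
\[
\varepsilon(1+\varepsilon)v^{1+\varepsilon}\xi^2-\frac{r^p}{4v}\big(2\xi^2-2p\xi\zeta+p(p-1)\zeta^2\big).
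\]
The last bracket is at least $(2-\frac p{p-1})\xi^2\ge\frac23\xi^2$. Moreover,
\[
\frac{r^p}{v}=v^{1+\varepsilon}\Big(\frac{r^2}{v}\Big)^{2+\varepsilon}\ge b^{-3}v^{1+\varepsilon}.
\]
Since $\varepsilon(1+\varepsilon)\le\frac16b^{-3}$, the claim follows.

Now take $r=\sqrt\rho$ and define
\[
\Psi=H(v,r)-\tfrac14\rho^{1+\varepsilon},\qquad h=H_v(v,r)=(1+\varepsilon)v^\varepsilon+\frac{\rho^{2+\varepsilon}}{4v^2}.
\]
Then $\frac12\rho^{1+\varepsilon}\le\Psi\le b^2\rho^{1+\varepsilon}$ and $0<h\le3b\rho^\varepsilon$, which gives \eqref{eq:size}. The function $r$ is convex in $x$, and $H_r<0$. By the claim and the chain rule,
\[
D^2\Psi\le h\,D^2v-\tfrac14\rho^\varepsilon D^2q\le h\,D^2(v-\theta q),\qquad\theta=\frac1{12b}.
\]
Finally, $r_t<0$ and $\rho_t<0$ give $\Psi_t\ge hv_t$.
\end{proof}

For an admissible solution $u$ of $u_t=F(A[u])$, we denote the linearized operator by
\[
L\phi=\phi_t-\tr\big(F'(A[u])\,A[\phi]\big).
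\]
If $w$ is admissible and $w_t\le F(A[w])$, then the concavity of $F$ gives
\begin{equation}\label{eq:sub}
L(w-u)\le0.
\end{equation}
For $\theta>0$ we have
\begin{equation}\label{eq:E}
L(u-\theta q)=E_\theta(A[u]),\qquad E_\theta(A):=F(A)+\tr\big(F'(A)(\theta I-A)\big)\ge F(\theta I),
\end{equation}
where the inequality is again due to concavity. Since $D^2\phi\le0$ implies $A[\phi]\le0$, it follows from \eqref{eq:der} that
\begin{equation}\label{eq:LPsi}
L\Psi\ge h\,L(v-\theta q).
\end{equation}

\begin{lemma}\label{lem:mp}
Let $u$ be a smooth admissible solution in $X\times[t_1,t_2]$, where $t_1<t_2\le0$. Suppose that $v$ is smooth, $a\rho\le v\le b\rho$ with $a>0$, and $L(v-\theta q)\ge-C_\theta\rho$ for every $\theta>0$. If $Z$ is smooth and
\[
LZ\le0,\qquad Z\le C\rho,\qquad Z(\cdot,t_1)\le0,
\]
then $Z\le0$ in $X\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
By \eqref{eq:size} and \eqref{eq:LPsi}, $L\Psi\ge-C\Psi$. Hence $L(e^{\lambda t}\Psi)>0$ for large $\lambda$. For $\eta>0$, the function $W=Z-\eta e^{\lambda t}\Psi$ is negative at $t=t_1$, and also for large $|x|$, uniformly in $t$. At a positive maximum of $W$ we would have $LW\ge0$, whereas $LW<0$ everywhere. So $W\le0$, and we let $\eta\to0$.
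\end{proof}

On an infinite time interval we cannot use the factor $e^{\lambda t}$, and $L\Psi$ may have either sign. The next lemma will show that the equation is uniformly parabolic wherever $L\Psi\le0$.

\begin{lemma}\label{lem:good}
Assume \eqref{eq:Phi} and $\sup\Phi>0$, and let $\theta>0$. There are $c_0,C_0>0$, depending only on $n,k,\Phi,\theta$, such that every $A\in\Gamma_k$ with $E_\theta(A)\le0$ satisfies
\[
G(A)\ge c_0,\qquad\tr A\le C_0.
\]
\end{lemma}

\begin{proof}
Write $s=G(A)$ and $\tau=\tr G'(A)$. By homogeneity and concavity, $\tau\ge G(I)\ge1$ and
\[
E_\theta(A)=\Phi(s)+\Phi'(s)(\theta\tau-s).
\]
As $\Phi$ is concave, we get for every $s_1>0$
\begin{equation}\label{eq:tangent}
0\ge E_\theta(A)\ge\Phi(s_1)+\Phi'(s)(\theta\tau-s_1).
\end{equation}
The choice $s_1=\theta/2$ bounds $\Phi'(s)$ from above, so $s\ge c_0$ by \eqref{eq:Phi}. Next choose $s_1$ with $\Phi(s_1)>0$. Then \eqref{eq:tangent} gives
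\[
\tau<s_1/\theta,\qquad\Phi'(s)\ge\Phi(s_1)/s_1.
\]
Hence $s\le C$, again by \eqref{eq:Phi}. This proves the lemma for $k=1$.

For $k\ge2$, the identity $k\tau=(n-k+1)s^{1-k}\sigma_{k-1}(A)$ shows that $\sigma_{k-1}(A)\le C$. Newton's inequalities give
\[
\sigma_1\sigma_k^{k-2}\le C(n,k)\,\sigma_{k-1}^{k-1}\quad\text{in }\Gamma_k.
\]
Since $\sigma_k(A)\ge c_0^k$, we conclude that $\tr A\le C_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

Choose $\mu_1$ with $\mu<\mu_1<\sup\Phi$. Replace $u$ by $u-\mu_1t+b+1$ and $\Phi$ by $\Phi-\mu_1$. With a smaller $a>0$, we may then assume throughout this section that
\begin{equation}\label{eq:normal}
u\ge a\rho,\qquad\sup\Phi>0.
\end{equation}
We first make the upper bound \eqref{eq:upper} uniform in time.

\begin{lemma}\label{lem:upper}
There is a constant $b$ such that $u\le b\rho$ in $X\times(-\infty,0]$.
\end{lemma}

\begin{proof}
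Fix $T>0$, and let
\[
w(x,t)=\tfrac12u(x,-T)+\tfrac a2q(x)+(t+T)F\big(\tfrac a2I\big).
\]
This function is admissible and $F(A[w])\ge F(\frac a2I)=w_t$, so $L(w-u)\le0$. By \eqref{eq:normal}, $w\le u$ at $t=-T$. In view of \eqref{eq:upper} and \eqref{eq:E}, Lemma \ref{lem:mp} applies on $[-T,0]$ with $v=u$ and $Z=w-u$. At $t=0$ it yields
\[
u(x,-T)\le2u(x,0)-2TF\big(\tfrac a2I\big).
\]
Since $u(\cdot,0)$ grows at most quadratically and $T$ is arbitrary, the lemma follows.
\end{proof}

Let $\Psi,h,\varepsilon,\theta$ be given by Proposition \ref{prop:barrier} for $v=u$ and $J=(-\infty,0]$. Suppose that $LZ\le0$, that $\eta>0$, and that $Z-\eta\Psi$ attains its maximum over $X\times(-\infty,0]$ at $(x_0,t_0)$. At this point $L(Z-\eta\Psi)\ge0$, and so $L\Psi\le0$. By \eqref{eq:E}, \eqref{eq:LPsi} and Lemma \ref{lem:good},
\begin{equation}\label{eq:contact}
G(A[u])\ge c_0\quad\text{and}\quad\tr A[u]\le C_0\quad\text{at }(x_0,t_0).
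\end{equation}
The constants $c_0$ and $C_0$ do not depend on $Z$ or $\eta$. We use this fact in the next two lemmas.

\begin{lemma}\label{lem:lap}
The function $\Delta u$ is bounded in $X\times(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $\mathcal B_ru$ and $\mathcal S_ru$ denote the means of $u(\cdot,t)$ over the ball and the sphere with center $x$ and radius $r$. For $0<s\le1$, set
\begin{equation}\label{eq:average}
u^s=\frac2{s^2}\int_0^sr\,\mathcal B_ru\,dr,\qquad Z=u^s-u.
\end{equation}
Since $u$ is subharmonic, $u\le u^s\le\mathcal S_su$. The identity $\partial_r\mathcal S_ru=\frac rd\,\mathcal B_r(\Delta u)$ therefore gives
\begin{equation}\label{eq:green}
\Delta u^s=\frac{2d}{s^2}(\mathcal S_su-u)\ge\frac{2d}{s^2}Z.
\end{equation}
Each spatial translate of $u$ is a solution, so averaging \eqref{eq:sub} gives $LZ\le0$. By Lemma \ref{lem:upper}, $Z\le C\rho$. Here and below, $C$ is independent of $s$ and $\eta$.

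Suppose that $Z-\eta\Psi$ is positive somewhere. By \eqref{eq:size}, it has a positive maximum at some point $(x_0,t_0)$. There $\eta\Psi<Z\le C\rho$, and hence $\eta h\le C$. From \eqref{eq:der} and \eqref{eq:contact} we obtain
\[
\Delta u^s\le\Delta u+\eta\Delta\Psi\le(1+\eta h)\Delta u\le C\quad\text{at }(x_0,t_0).
\]
By \eqref{eq:green}, $Z(x_0,t_0)\le Cs^2$. Thus in all cases $Z-\eta\Psi\le Cs^2$ everywhere. Letting $\eta\to0$, we get $u^s-u\le Cs^2$. It remains to note that, at each point,
\[
\lim_{s\to0}\frac{u^s-u}{s^2}=\frac{\Delta u}{4(d+2)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:speed}
We have $G(A[u])\ge c_0$ in $X\times(-\infty,0]$.
\end{lemma}

\begin{proof}
Put $m_0=\Phi(c_0)$. We must show that $u_t\ge m_0$. Suppose not, and take any $m$ with $\inf u_t<m<m_0$. Define
\[
Z(x,t,s)=u(x,t-s)-u(x,t)+ms,\qquad 0\le s\le1.
\]
Then $Z$ is positive somewhere. By Lemma \ref{lem:upper} and $m<m_0$, we have $Z\le C\rho$ with $C$ independent of $m$. For small $\eta>0$, the function $Z-\eta\Psi(x,t)$ therefore has a positive maximum at some point $(x_0,t_0,s_0)$. Necessarily $s_0>0$, and as before $\eta h(x_0,t_0)\le C$.

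By \eqref{eq:sub}, $LZ(\cdot,\cdot,s_0)\le0$. So \eqref{eq:contact} gives $u_t(x_0,t_0)\ge m_0$. We may also decrease $t$ and $s$ at the same rate without leaving the domain. Hence, at the maximum,
\[
0\le(\partial_t+\partial_s)(Z-\eta\Psi)=m-u_t-\eta\Psi_t\le m-(1+\eta h)u_t,
\]
where we used \eqref{eq:der}. Consequently
\begin{equation}\label{eq:m}
m\ge m_0-\eta\,h(x_0,t_0)\,|m_0|.
\end{equation}

In particular $m\ge m_0-C|m_0|$. As $m$ was arbitrary in $(\inf u_t,m_0)$, the function $u_t$ is bounded below. Now fix $m$. The function $Z$ is then bounded above, so at the maximum we have the better bound $\eta\Psi\le C$. By \eqref{eq:size},
\[
\eta\,h(x_0,t_0)\le C\eta^{\frac1{1+\varepsilon}}.
\]
Letting $\eta\to0$ in \eqref{eq:m} gives $m\ge m_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemmas \ref{lem:lap} and \ref{lem:speed}, $A[u]$ takes its values in
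\[
K=\{B\in\Gamma_k:\ G(B)\ge c_0,\ \tr B\le C\}.
\]
If $k\ge2$, then $|B|\le\tr B$ in $\Gamma_k$ and $G$ vanishes on $\partial\Gamma_k$, so $K$ is compact. If $k=1$, then $F'(B)=\Phi'(\tr B)I$. In both cases the eigenvalues of $F'(B)$ lie between two positive constants on $K$, and $F(B)-\tr(F'(B)B)$ is bounded on $K$.

Let $\pi$ be the linear map on real symmetric $d\times d$ matrices defined by $\pi(D^2\phi)=A[\phi]$. Following Y. Wang \cite{W}, set
\[
\widetilde F(M)=\inf_{B\in K}\Big\{F(B)+\tr\big(F'(B)(\pi(M)-B)\big)\Big\}.
\]
If $M\ge0$, then $\pi(M)\ge0$ and $\frac14\tr M\le\tr\pi(M)\le\tr M$. So $\widetilde F$ is concave and uniformly elliptic. The concavity of $F$ shows that $u_t=\widetilde F(D^2u)$.

For $R\ge1$, the functions $u_R(x,t)=R^{-2}u(Rx,R^2t)$ solve the same equation. By \eqref{eq:normal} and Lemma \ref{lem:upper}, they are uniformly bounded in $P_2$, where $P_r=B_r\times(-r^2,0]$. The parabolic Evans--Krylov estimate \cite{K,LW} bounds the parabolic $C^\alpha(P_1)$ seminorms of $D^2u_R$ and $\partial_tu_R$ independently of $R$, for some $\alpha>0$. Scaling back, we obtain
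\[
[D^2u]_{C^\alpha(P_R)}+[u_t]_{C^\alpha(P_R)}\le CR^{-\alpha}.
\]
Letting $R\to\infty$ shows that $D^2u$ and $u_t$ are constant, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

In this section $X=\mathbb C^n$, $k=n$ and $F=\log\det$. Write $\omega=\sqrt{-1}\,g_{i\bar j}\,dz_i\wedge d\bar z_j$ and $f=\log\det(g_{i\bar j})$. Then \eqref{eq:KRF} reads $\partial_tg_{i\bar j}=f_{i\bar j}$. The main step is to bound the volume form in case (i). We use the scaling argument of B\'enilan--Crandall \cite{BC}. The resulting inequality \eqref{eq:BC} is familiar on compact manifolds (see \cite{TZ}).

\begin{lemma}\label{lem:volume}
Assume \textup{(i)}, and let $N=\varphi_t-f$. Then $|N|\le C_T\rho$ in $\mathbb C^n\times[-T,0]$ for each $T>0$, and $f$ is bounded above in $\mathbb C^n\times(-\infty,0]$.
\end{lemma}

\begin{proof}
Adding a multiple of $1-t$ to $\varphi$ and enlarging $b$, we may assume $a\rho\le\varphi\le b\rho$. We have $\Delta\varphi>0$ and $f\le\tr(g_{i\bar j})\le\Delta\varphi$. Integrating $\Delta\varphi$ against a cutoff function gives
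\begin{equation}\label{eq:mass}
\frac1{|B_R|}\int_{B_R}\Delta\varphi(\cdot,t)\le C\quad\text{whenever }R^2\ge1+|t|,
\end{equation}
with $C$ depending only on $n$ and $b$.

The function $N(\cdot,t)$ is pluriharmonic, and
\[
\int_t^0N\,ds=\varphi(\cdot,0)-\varphi(\cdot,t)-\int_t^0f\,ds\ge-\varphi(\cdot,t)-\int_t^0\Delta\varphi\,ds.
\]
Fix $t$. By \eqref{eq:mass}, the negative part of the left-hand side has mean $O(R^2)$ over $B_R$. The mean value property gives the same bound for its absolute value. A harmonic function with this property is a polynomial of degree at most two. Differentiating in $t$, we see that $N(\cdot,t)$ is also such a polynomial, with coefficients smooth in $t$. This proves the first assertion.

For $T>0$ and $-T\le t\le0$, define
\[
u(z,t)=\varphi(z,-T)+\int_{-T}^tf\,ds=\varphi(z,t)-\int_{-T}^tN\,ds.
\]
Then $u_{i\bar j}=g_{i\bar j}$, $u_t=\log\det(u_{i\bar j})$ and $|u|\le C_T\rho$. By \eqref{eq:E},
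\[
L(\varphi-\theta q)=E_\theta(A[u])+N\ge n\log\theta-C_T\rho.
\]
Hence Lemma \ref{lem:mp} is available with $v=\varphi$.

For $0<\lambda<1$, the function
\[
w_\lambda(z,t)=\lambda\,u\Big(z,-T+\frac{t+T}\lambda\Big)+n(t+T)\log\lambda
\]
solves the same equation as $u$ for $-T\le t\le-(1-\lambda)T$. At $t=-T$ we have $w_\lambda=\lambda\varphi\le u$. By \eqref{eq:sub} and Lemma \ref{lem:mp}, $w_\lambda\le u=w_1$ on this time interval. The derivative of $w_\lambda$ with respect to $\lambda$ at $\lambda=1$ is therefore nonnegative for $-T<t<0$. That is,
\begin{equation}\label{eq:BC}
f(z,t)=u_t(z,t)\le n+\frac{u(z,t)}{t+T}.
\end{equation}

Now fix $z$ and $t<0$, and let $T\ge1+|z|^2+2|t|$. The function $u(\cdot,t)$ is subharmonic, and it is bounded above by the positive function
\[
\varphi(\cdot,-T)+\int_{-T}^0\Delta\varphi\,ds.
\]
We average over the ball with center $z$ and radius $\sqrt T$, and apply \eqref{eq:mass} with $R=2\sqrt T$. This gives $u(z,t)\le CT$, with $C$ depending only on $n$ and $b$. By \eqref{eq:BC}, $f(z,t)\le n+2C$. The bound extends to $t=0$ by continuity.
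\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In case (i), put $\varphi_0=\varphi(\cdot,0)$. In both cases $f\le\mu$ for some constant $\mu$, by Lemma \ref{lem:volume} or by hypothesis. Define
\[
u(z,t)=\varphi_0(z)-\int_t^0f(z,s)\,ds.
\]
Then $u_{i\bar j}=g_{i\bar j}$, $u_t=\log\det(u_{i\bar j})$ and
\[
u(z,t)\ge a|z|^2+\mu t-b.
\]
This is \eqref{eq:lower} for $\Phi(s)=n\log s$, since $\sup\Phi=\infty$. It remains to verify \eqref{eq:upper}.

In case (i), we have $u=\varphi+\int_t^0N\,ds$, and \eqref{eq:upper} follows from Lemma \ref{lem:volume}.

In case (ii), we use the following estimate of Hu--Sheng \cite[Section 1.3 and the appendix]{HS}. Let $n\ge2$, and let $v$ be smooth and plurisubharmonic on $\mathbb C^n$ with
\[
v\ge a|z|^2,\qquad v(0)\le\Lambda_1,\qquad\det(v_{i\bar j})\le\Lambda_2.
\]
Then $v\le M(1+|z|^2)$, where $M$ depends only on $n,a,\Lambda_1,\Lambda_2$. We apply this to $v=u(\cdot,t)-\mu t+b$. The value $v(0)$ is bounded for $t\in[-T,0]$, so \eqref{eq:upper} holds.

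Theorem \ref{thm:1} now gives $u=Q(z)+mt$. Hence $g_{i\bar j}=Q_{i\bar j}$ is constant in $z$ and $t$.
\end{proof}

\end{document}
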